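\documentclass{jpsj2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The Onset Time of the Effective Diffusion Equation \\
in Arbitrary Planar Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{%
The time after which the effective diffusion equation describes the
non-averaged density is determined, up to absolute constants, for every
reversible periodic medium in one or two dimensions. It is the longest mean
time $\theta$ that a walker needs to reach a loop winding around the period
cell. Once the effective Gaussian is wider than a cell, the $L^1$ error in
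harmonic coordinates is at most $C\theta/t$ for every initial distribution,
and the worst-case error exceeds $1/2$ as long as $t<\theta/21$. The constant
$C$ depends neither on the contrast nor on the geometry of the medium. The
proof uses a real-space blocking transform and the topology of the plane. In
three dimensions, equilibration of a block of cells does not control the onset
time.
}

\kword{real-space renormalization group, effective diffusion equation,
inhomogeneous media, high contrast, mixing time}

\begin{document}
\maketitle

\section{Introduction}
\label{sec-intro}

Diffusion in a periodic medium looks uniform on large scales \cite{BLP}. The
real-space renormalization group (RG), used for random walks on chains by
Machta \cite{Machta}, describes this as convergence to a fixed point.
Kawasaki \cite{Kawasaki} applied decimation to a one-dimensional medium of
period $l$. He found that the non-averaged density obeys the diffusion equation
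with the harmonic mean $D_e$ of $D(x)$ when $t\gg l^2/D(x)$. His derivation
rests on estimates of orders of magnitude and treats walkers that start at a
site retained by the decimation.

The present paper determines when the effective equation becomes valid and how
large its error is. All initial distributions and all reversible periodic media
in one and two dimensions are allowed, including those with nearly insulating
barriers, deep traps and nearly perfect channels of any shape. A single time
$\theta$, defined by elliptic problems on one cell, gives both an upper bound on
the error and a matching lower bound on the onset time.

Much is known for a fixed medium. Large-time expansions and error estimates
were obtained by Zhikov \cite{Zhikov}, Ortega and Zuazua \cite{OZ}, and Zhikov
and Pastukhova \cite{ZP}, and operator-norm estimates by Birman and Suslina
\cite{BS}. Their constants depend on the ellipticity bounds. Estimates at high
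contrast exist for prescribed families of microstructures, with constants that
depend on the family \cite{CC,CKS,FJ}. For the much wider class of random media
with finite range of dependence, Armstrong, Kuusi and Loher \cite{AKL} recently
proved that a length polynomial in the contrast suffices for homogenization.

The closest earlier work is that of Briane and Casado-D\'{\i}az \cite{BCD}.
They showed that planar conductivities with a common positive lower bound cannot
produce non-local limits, however large they are. Briane and Vanninathan
\cite{BV} deduced convergence of the first Bloch eigenvalue. These are limit
theorems without rates. We borrow their idea that in the plane the maximum
principle can replace an upper bound on the coefficients. We dispense with the
lower bound as well, and obtain a two-sided estimate. To our knowledge, no
earlier result determines the onset time for all planar periodic media.

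The problem and the result are stated in \S\ref{sec-problem}. The RG is
constructed in \S\ref{sec-rg}. The time $\theta$ is related to equilibration of
a block in \S\ref{sec-block}. A decimation of the set of paths,
\S\ref{sec-decimation}, yields bounds on the displacement in
\S\ref{sec-moments}. The medium is blocked and rescaled in \S\ref{sec-rt}, and
the approach to the fixed point is evaluated in \S\ref{sec-fixed}. The effective
equation and its error are obtained in \S\ref{sec-eff}. Consequences and limits
of the result are discussed in \S\ref{sec-summary}.

\section{Formulation of the Problem}
\label{sec-problem}

A medium consists of a symmetric positive definite $2\times2$ matrix $D(x)$ and
a capacity $m(x)>0$ with cell average $1$. Both are smooth and $\Z^2$-periodic,
and no quantitative bound on them is assumed. Discontinuous coefficients are
treated at the end of \S\ref{sec-eff}. The density obeys
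\begin{equation}
\partial_t\rho=\nabla\cdot D(x)\nabla(\rho/m).
\end{equation}
Ordinary diffusion is the case $m=1$. Brownian motion in a potential $V$ is the
case $D=mI$, $m\propto e^{-V}$.

The walker $X_t$ has generator $L=m^{-1}\nabla\cdot D\nabla$ and semigroup
$P_t$. It is reversible for $\mu(dx)=m\,dx$. We write $p_t(x,y)$ for its
transition density with respect to $\mu$. The symbols $\PP_x,\E_x$ refer to a
start at $x$, and $\PP_\mu,\E_\mu$ to a start distributed by $\mu$ on the cell
$Q=[0,1)^2$.

The harmonic coordinates \cite{Kozlov} are the map $\Phi:\R^2\to\R^2$ with
$L\Phi=0$ and $\Phi(x)-x$ periodic. The effective matrix is defined by
\begin{equation}
\xi\cdot D_e\xi=\int_Q\nabla(\xi\cdot\Phi)\cdot D\nabla(\xi\cdot\Phi)\,dx .
\end{equation}
Put $|z|_*=(z\cdot D_e^{-1}z)^{1/2}$. The effective equation
$\partial_t\rho_e=\nabla\cdot D_e\nabla\rho_e$ has the fundamental solution
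$g_t(z)=(4\pi t)^{-1}(\det D_e)^{-1/2}e^{-|z|_*^2/4t}$. The error to be
evaluated is
\begin{equation}
\Delta(t)=\sup_x\int_{\R^2}
\bigl|p_t(x,y)-g_t(\Phi(y)-\Phi(x))\bigr|\,\mu(dy).
\label{error}
\end{equation}
No local average of the density is taken. By superposition, $\Delta(t)$ bounds
the error for every initial distribution of unit mass.

Two times enter the result. The first is the time at which $g_t$ has spread over
a cell,
\begin{equation}
t_0=\Bigl(\min_{n\in\Z^2\setminus\{0\}}n\cdot D_en\Bigr)^{-1}.
\end{equation}
For the second, let $\T_q=\R^2/q\Z^2$. An \emph{essential loop} is a smooth
simple closed curve $\gamma\subset\T_1$ that is not contractible. With
$H_\gamma$ the first time at which $X_t$ modulo $\Z^2$ lies on $\gamma$, we set
\begin{equation}
\theta=\sup_{\gamma\ \mathrm{essential}}\ \sup_x\ \E_xH_\gamma .
\end{equation}
The function $u(x)=\E_xH_\gamma$ solves $Lu=-1$ off $\gamma$ with $u=0$ on
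$\gamma$.

Throughout, $c$ and $C$ denote positive \emph{absolute} constants, whose values
may change from line to line.

\begin{theorem}
\label{main}
The following statements hold for every medium.

\noindent
{\rm(a)} $t_0\le C\theta$, and $\Delta(t)\le C\theta/t$ for all $t\ge t_0$.

\noindent
{\rm(b)} If $t\ge t_0$ and $\Delta(t)\le1/2$, then $\theta\le21\,t$.

\noindent
Consequently,
\begin{equation}
\frac{\theta}{42}\ \le\ t_0+\sup_{t\ge t_0}t\,\Delta(t)\ \le\ C\theta .
\label{two-sided}
\end{equation}
\end{theorem}

The restriction $t\ge t_0$ is needed in (b), since $\Delta\equiv0$ for a
uniform medium.

A linear change of coordinates, applied also to the period lattice, leaves
$\Delta$, $t_0$ and $\theta$ unchanged. Hence everything proved for $\Z^2$ holds
for any lattice. Replacing the lattice by a sublattice $\Lambda$ leaves $\Phi$,
$D_e$ and $\Delta$ unchanged, while $\theta$ takes a new value
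$\theta(\Lambda)$. Our renormalization transform uses this freedom.

\section{Renormalization Group}
\label{sec-rg}

In this section an arbitrary medium is transformed into one whose relevant
parameters are all of order one. Perturbation theory around the Gaussian fixed
point then applies with absolute constants.

\subsection{Equilibration of a block}
\label{sec-block}

Consider the block $\T_2$ of $2\times2$ cells with the probability measure
$\nu=\mu/4$. Let $\Pi$ replace a periodic function by its $\mu$-mean. All
operator norms are taken with respect to the supremum norm. For functions on
$\T_2$, define
\begin{equation}
d(t)=\|P_t-\Pi\|,\qquad \tau=\min\{t:\ d(t)\le1/100\}.
\end{equation}
The function $d$ is non-increasing, and $d(s+t)\le d(s)d(t)$.

\begin{lemma}
\label{lem-mix}
$\theta\le3\tau$ and $\tau\le C\theta$.
\end{lemma}

\pf
The homology class of an essential loop is primitive, hence non-zero modulo $2$.
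Its preimage therefore cuts $\T_2$ into two annuli, which are translates of each
other and have measure $1/2$. A walker that has not met the loop is still in its
initial annulus. Thus $\PP_x(H_\gamma>\tau)\le0.51$ for all $x$, and the Markov
property gives $\theta\le\tau/0.49\le3\tau$.

For the converse we first show that, with $K=8\theta$,
\begin{equation}
\osc u\equiv\max u-\min u\le K\|Lu\|_\infty
\quad\mbox{for smooth $u$ on $\T_2$.}
\label{osc}
\end{equation}
Let $\|Lu\|_\infty\le1$. Split $u$ into four parts $u_\epsilon$,
$\epsilon\in\{\pm1\}^2$, with $u_\epsilon(x+e_j)=\epsilon_ju_\epsilon(x)$. Each
part is a signed average of translates of $u$, so $|Lu_\epsilon|\le1$. Dynkin's
formula gives
\begin{equation}
|u_\epsilon(x)-\E_xu_\epsilon(X_{H_\gamma})|\le\theta
\label{dynkin}
\end{equation}
for every essential loop. We use the following elementary fact. Finitely many
disjoint contractible smooth circles in $\T_1$ bound discs, and the complement
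of these discs contains essential loops of both classes $e_1$ and $e_2$.

Let $\epsilon=(1,1)$ and let $a$ be a regular value of $u_\epsilon$. Some
essential loop either lies in $\{u_\epsilon=a\}$ or avoids this set. On that
loop $u_\epsilon\ge a$ everywhere or $u_\epsilon\le a$ everywhere. By
eq.~(\ref{dynkin}), $\min u_\epsilon\ge a-\theta$ or
$\max u_\epsilon\le a+\theta$. Letting $a$ tend to the midpoint of the range
gives $\osc u_\epsilon\le2\theta$.

For the other $\epsilon$, choose $k\in\{0,\pi\}^2$ with $e^{ik_j}=\epsilon_j$.
By Sard's theorem there are arbitrarily small $\alpha,\beta$ for which $0$ is a
regular value of $u_\epsilon+\alpha\cos k\cdot x+\beta\sin k\cdot x$. The zero
set of this function is $\Z^2$-periodic, and it meets every loop of a class
$e_j$ with $\epsilon_j=-1$. Hence it contains an essential loop, and
eq.~(\ref{dynkin}) gives $|u_\epsilon|\le\theta$ in the limit
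$\alpha,\beta\to0$. Adding the four parts proves eq.~(\ref{osc}).

It remains to deduce $\tau\le CK$ from eq.~(\ref{osc}). This step is valid in
any dimension. For finite chains it goes back to Aldous \cite{Aldous}, and we
adapt the maximal-function argument of Basu, Hermon and Peres \cite{BHP}.

Applied to eigenfunctions, eq.~(\ref{osc}) shows that the spectral gap on $\T_2$
is at least $1/K$. It also shows that an open set $G$ with $\nu(G)>1/2$ has mean
hitting time $\E_xH_G\le2K$. Indeed, take a smooth $0\le\eta\le1$ supported in
$G$ with $\Pi\eta\ge1/2$, solve $Lu=\Pi\eta-\eta$, and apply Dynkin's formula.

Now let $f=f_0-\Pi f_0$ with $f_0$ smooth and $|f_0|\le1$. The continuous
function $F=\int_{8K}^\infty|LP_tf|\,dt$ dominates $|P_tf|$ for all $t\ge8K$.
By the spectral theorem,
\[
\|F\|_{L^2(\nu)}\le\int_{8K}^\infty K^{-1}e^{-t/K}dt=e^{-8}.
\]
Hence $G=\{F<1/200\}$ has measure greater than $1/2$. The strong Markov property
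at $H_G$ gives
\[
|P_{808K}f(x)|\le\frac1{200}+2\,\PP_x(H_G>800K)\le\frac1{100}.
\]
Thus $\tau\le808K$.
\epf

From here until the rescaling in \S\ref{sec-rt}, time is measured in units such
that $\tau=1$. In particular, the spectral gaps on $\T_2$ and $\T_1$ are at
least $\log100>1$.

\subsection{Decimation}
\label{sec-decimation}

On a chain, the retained sites enclose the eliminated ones. In the plane the
enclosing set must be a curve, and it must be adapted to the medium. We build it
from the trajectories of the walker, of which only three have to be retained.

\begin{lemma}
\label{lem-net}
Let $\mathcal G$ be a Borel set of continuous paths $[0,1]\to\R^2$ with
$\PP_x(\mathcal G)\ge3/4$. Then there are paths
$\omega_0,\omega_1,\omega_2\in\mathcal G$ starting at $x$ with the following
properties.

\noindent
{\rm(i)} The vectors $a_j=\omega_j(1)-\omega_0(1)$, $j=1,2$, belong to $\Z^2$
and are linearly independent.

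\noindent
{\rm(ii)} Eight lattice translates of these paths form a closed curve $\Gamma$
through $x$ such that every point of $\R^2$ has a lattice translate on $\Gamma$
or in a bounded component of $\R^2\setminus\Gamma$.
\end{lemma}

\pf
Take a compact set of paths in $\mathcal G$ that start at $x$ and have total
probability greater than $0.7$. Their end points form a compact subset of $\T_2$
of $\nu$-measure at least $0.69$. Since this exceeds $1/2$, the subset contains
three of the four points above some point of $\T_1$. For the corresponding
paths, $a_1$ and $a_2$ are integer vectors that are non-zero and distinct modulo
$2$. Hence $\det(a_1,a_2)$ is odd, which proves (i).

Let $\ell_j:[0,1]\to\R^2$ follow $\omega_j$ and then follow $\omega_0+a_j$
backwards. It runs from $x$ to $x+a_j$. The map
\[
(s,s')\mapsto\ell_1(s)+\ell_2(s')-x
\]
sends the boundary of the unit square to a closed curve $\Gamma$ made of eight
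translates of the three paths. It also induces a map from a torus to $\T_1$ of
degree $\det(a_1,a_2)\ne0$. If no translate of $z$ lies on $\Gamma$, this degree
is the sum over $n\in\Z^2$ of the winding numbers of $\Gamma$ around $z+n$. One
of them is non-zero, and that translate lies in a bounded component.
\epf

The curve $\Gamma$ plays the part of the well-chosen circle in the classical
Courant--Lebesgue lemma. Its construction needs no lower bound on $D$.

\subsection{Bounds on the displacement}
\label{sec-moments}

The displacement $Y_t=\Phi(X_t)-\Phi(X_0)$ is a continuous martingale. Fix $\xi$
with $\xi\cdot D_e\xi=1$, and put
\[
\varphi=\xi\cdot\Phi,\qquad h=m^{-1}\nabla\varphi\cdot D\nabla\varphi .
\]
Then $h\ge0$ is periodic and $\Pi h=1$. The quadratic variation of
$\xi\cdot Y_t$ is $A_t=2\int_0^th(X_s)ds$. Let $\psi$ be the periodic solution
of
\begin{equation}
L\psi=2-2h,\qquad\Pi\psi=0 .
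\label{psi}
\end{equation}
Then
\begin{equation}
N_t=\psi(X_t)-\psi(X_0)-2t+A_t
\label{mart}
\end{equation}
is a martingale. The next lemma is the central estimate.

\begin{lemma}
\label{lem-psi}
$\|\psi\|_\infty\le C$.
\end{lemma}

\pf
Let $M=\max\psi$; we may assume $M>0$. The spectral gap and eq.~(\ref{psi})
give
\[
\int_Q\psi^2d\mu\le\int_Q\nabla\psi\cdot D\nabla\psi\,dx
=2\int_Qh\psi\,d\mu\le2M .
\]
Hence $\E_\mu N_1^2\le4M$. By Doob's inequality,
\[
\E_\mu\Bigl[|\psi(X_0)|+\sup_{t\le1}|N_t|\Bigr]\le6\sqrt M,\qquad
\E_\mu\sup_{t\le1}|\xi\cdot Y_t|^2\le8 .
\]
Let $\mathcal G$ be the set of paths along which
\begin{equation}
\psi\le2+48\sqrt M\quad\mbox{and}\quad\osc\varphi\le16 .
\label{good}
\end{equation}
Since $A_t\ge0$ in eq.~(\ref{mart}), Markov's inequality shows that each
condition fails with $\PP_\mu$-probability at most $1/8$. So
$\PP_x(\mathcal G)\ge3/4$ for some $x$, and Lemma~\ref{lem-net} supplies a curve
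$\Gamma$.

Both conditions in eq.~(\ref{good}) are invariant under lattice translations.
On $\Gamma$ we therefore have $\psi\le2+48\sqrt M$ and
$|\varphi-\varphi(x)|\le128$. The function
\[
w=(\varphi-\varphi(x))^2+\psi
\]
satisfies $Lw=2>0$, so it has no local maximum. In each bounded component of
$\R^2\setminus\Gamma$ it is thus at most $\max_\Gamma w$. Since $\psi\le w$ and
$\psi$ is periodic, Lemma~\ref{lem-net}(ii) gives
\[
M\le128^2+2+48\sqrt M .
\]
Hence $M\le C$. Finally, eq.~(\ref{mart}) gives
$\psi\ge P_1\psi-2\ge-\|\psi\|_\infty/100-2$, which bounds $\psi$ from below.
\epf

By eq.~(\ref{mart}) and the lemma, $\E_xA_t\le2t+C$ for all $x$. Ordering the
times in $A_1^n$ and using the Markov property gives $\E_xA_1^n\le n!\,C^n$,
which is Khas'minskii's argument \cite{Khas}. So $\E_xe^{cA_1}\le2$. The
Cauchy--Schwarz inequality and the exponential martingale give
$\E_xe^{a\xi\cdot Y_t}\le(\E_xe^{2a^2A_t})^{1/2}$ for real $a$. Using two
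vectors $\xi$ that are orthonormal for $D_e$, we obtain
\begin{equation}
\sup_{t\le1}\E_xe^{c|Y_t|_*}\le C,\qquad\E_x|Y_t|_*^2\le C(1+t).
\label{moments}
\end{equation}
The increments of $N$ over successive intervals of length at most $1$ are
orthogonal and have second moments at most $C$. Hence
\begin{equation}
\E_x(A_t-2t)^2\le C(1+t).
\label{bracket}
\end{equation}

We can now apply Lemma~\ref{lem-net}(i) to the event $\{|Y_1|_*\le C\}$. Since
$\Phi(y+n)=\Phi(y)+n$, it gives independent vectors
\begin{equation}
a_1,a_2\in\Z^2\quad\mbox{with}\quad|a_j|_*\le C .
\label{short}
\end{equation}
For each non-zero $n\in\Z^2$ there is a $j$ with
$1\le|n\cdot a_j|\le C(n\cdot D_en)^{1/2}$. In general units this means
\begin{equation}
t_0\le C\tau .
\label{t0}
\end{equation}

\subsection{The renormalization transform}
\label{sec-rt}

Within the time $\tau=1$ a walker may cross very many cells, and $D_e$ may be
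very anisotropic. We therefore merge cells into blocks whose size and shape
match the distance travelled in that time. The next lemma shows that such blocks
still equilibrate quickly.

We use a theorem of Alessandrini and Nesi \cite{AN}: for a periodic, symmetric,
uniformly elliptic matrix $D$ in the plane, $\Phi$ is a homeomorphism of $\R^2$
onto itself. The method of forcing two planar paths to cross is the one familiar
from Beurling-type hitting estimates.

\begin{lemma}
\label{lem-block}
There is an absolute constant $R_0$ with the following property. If $\Lambda$ is
generated by independent vectors $b_1,b_2\in\Z^2$ with $R_0\le|b_j|_*\le R$,
then $\theta(\Lambda)\le CR^2$.
\end{lemma}

\pf
For an orthogonal matrix $O$ and $r>0$, put
\[
W_s=r^{-1}OD_e^{-1/2}Y_{r^2s},\qquad 0\le s\le1 .
\]
Consider any sequence of media with $\tau=1$, of starting points, of matrices
$O$, and of scales $r\to\infty$. By eq.~(\ref{bracket}) and polarization, the
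covariation matrix of $W$ at time $s$ tends to $2sI$ in probability. A sequence
of continuous martingales starting at $0$ with this property converges in law to
Brownian motion with covariance $2sI$ (ref.~\citen{EK}, Theorem 7.1.4).

Let $\beta:[0,1]\to\R^2$ be a fixed polygonal path through $(0,0)$, $(2,0)$,
$(2,-1)$ and $(2,1)$, in this order. The set of paths within uniform distance
less than $1/10$ of $\beta$ is open and has positive Wiener measure. Since the
sequence above was arbitrary, there are absolute constants $R_0,c_0>0$ such that
\begin{equation}
\PP_x\Bigl(\sup_{s\le1}|W_s-\beta(s)|<1/10\Bigr)\ge c_0
\qquad\mbox{whenever }r\ge R_0 .
\label{tube}
\end{equation}
On this event $W$ crosses the square $[3/2,5/2]\times[-1/2,1/2]$ from bottom to
top, and $W+(1,0)$ crosses it from left to right. The two curves therefore meet.

Given $b\in\Z^2$ with $r=|b|_*\ge R_0$, choose $O$ so that
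$r^{-1}OD_e^{-1/2}b=(1,0)$. Since $\Phi$ is injective and
$\Phi(y+b)=\Phi(y)+b$, we obtain
\begin{equation}
\PP_x\bigl(X[0,r^2]\mbox{ meets }X[0,r^2]+b\bigr)\ge c_0 .
\label{self}
\end{equation}

Let $\gamma$ be an essential loop in $\R^2/\Lambda$, of class $a\in\Lambda$. Its
preimage cuts the plane into strips. Each strip is disjoint from its translates
by $\Lambda\setminus\Z a$, and at least one $b_j$ lies outside $\Z a$. A path
that meets its own translate by this $b_j$ cannot stay in one strip. By
eq.~(\ref{self}), $\PP_x(H_\gamma\le R^2)\ge c_0$ for every $x$. Hence
$\E_xH_\gamma\le R^2/c_0$.
\epf

By eq.~(\ref{short}), every point is within $|\cdot|_*$-distance $C$ of $\Z^2$.
Fix a large absolute constant $R\ge2R_0$, and choose $b_j\in\Z^2$ within that
distance of $RD_e^{1/2}e_j$. Let $B$ be the matrix with columns $b_1,b_2$. For
$R$ large, the singular values of $D_e^{-1/2}B$ lie in $[R/2,2R]$.

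Lemmas~\ref{lem-block} and \ref{lem-mix} apply to the lattice $qB\Z^2$ for every
integer $q\ge1$. They show that $\|P_t-\Pi\|\le1/100$ on $qB\Z^2$-periodic
functions when $t\ge C_0q^2$, where $C_0\ge1$ is absolute.

The renormalization transform takes $B\Z^2$ as the new period lattice and
rescales
\begin{equation}
x\to B^{-1}x,\qquad t\to t/\sigma,\qquad
D_e\to\sigma B^{-1}D_eB^{-\mathsf T},
\label{transform}
\end{equation}
where $\sigma$ is any number in $[C_0,2C_0]$. We keep the same symbols for the
transformed objects. The renormalized medium is $\Z^2$-periodic and has the
following properties.
\begin{itemize}
\item The effective matrix is of order one:
\begin{equation}
cI\le D_e\le CI .
\label{N1}
\end{equation}
\item Every block equilibrates in a diffusive time:
\begin{equation}
\|P_{q^2}-\Pi\|\le1/100\quad\mbox{on }\T_q,\qquad q=1,2,\ldots
\label{N2}
\end{equation}
\item By eq.~(\ref{moments}) and the Markov property,
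\begin{equation}
\E_xe^{c|Y_1|}\le C,\qquad\E_x|Y_t|^2\le Ct\quad(t\ge1).
\label{N3}
\end{equation}
\end{itemize}
The local coefficients may still have any contrast. No quantitative information
other than eqs.~(\ref{N1})--(\ref{N3}) is used in the next subsection.

\subsection{Approach to the fixed point}
\label{sec-fixed}

We use the spectral method of Nagaev \cite{Nagaev}, which is here the Bloch
method \cite{Zhikov} in harmonic coordinates. On continuous $\Z^2$-periodic
functions of the renormalized medium, define
\begin{equation}
T_kf(x)=\E_x\bigl[e^{ik\cdot Y_1}f(X_1)\bigr].
\end{equation}
For integer $t$ we have $T_k^tf(x)=\E_x[e^{ik\cdot Y_t}f(X_t)]$. By
eq.~(\ref{N3}), $T_k$ is analytic in $k\in\mathbb C^2$ for
$|\mathrm{Im}\,k|\le c$, and its norm and first derivatives are bounded by $C$
there. Dot products of complex vectors are bilinear.

\begin{lemma}
\label{lem-bloch}
There is an absolute $r>0$ such that the following bounds hold for integers
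$t\ge1$. If $|k|\le2r$, then
\begin{equation}
\|T_k^t-e^{-tk\cdot D_ek}\Pi\|\le
C(|k|^2+t|k|^4)\,e^{-ct|\mathrm{Re}\,k|^2+Ct|\mathrm{Im}\,k|^2}+C2^{-t}.
\label{small-k}
\end{equation}
If $\mathrm{Re}\,k\in[-\pi,\pi]^2$, $|\mathrm{Re}\,k|\ge r$ and
$|\mathrm{Im}\,k|\le c$, then
\begin{equation}
\|T_k^t\|\le Ce^{-ct}.
\label{large-k}
\end{equation}
\end{lemma}

\pf
By eq.~(\ref{N2}), $\|T_0-\Pi\|\le1/100$. The resolvent $(\zeta-T_0)^{-1}$ is
therefore bounded by $C$ outside the discs $|\zeta|<1/2$ and $|\zeta-1|<1/4$.
A Neumann series gives the same for $T_k$ when $|k|\le c$. Contour integration
around the two discs \cite{Kato} yields
\begin{equation}
\|T_k^t-e^{-t\lambda(k)}\Pi_k\|\le C2^{-t}.
\label{split}
\end{equation}
Here $\Pi_k$ is a projection of rank one. Both $\Pi_k$ and $\lambda(k)$ are
analytic and bounded by $C$, with $\Pi_0=\Pi$ and $\lambda(0)=0$. By Cauchy's
estimates, all Taylor remainders below have absolute constants.

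Reversibility gives
\begin{equation}
\Pi(f_1\,T_kf_2)=\Pi(f_2\,T_{-k}f_1).
\label{transpose}
\end{equation}
Let $T'$ be the term of $T_k$ that is linear in $k$. Since $Y$ is a martingale,
$T'\Pi=0$, and eq.~(\ref{transpose}) gives $\Pi T'=0$. So
$(\zeta-T_0)^{-1}T'(\zeta-T_0)^{-1}$ has no pole at $\zeta=1$, and
\[
\Pi_k=\Pi+O(|k|^2).
\]
For the eigenfunction $v_k=\Pi_k1$, eq.~(\ref{transpose}) gives
\[
(e^{-\lambda(k)}-1)\,\Pi v_k=\Pi\bigl(v_k(T_{-k}1-1)\bigr)
=-k\cdot D_ek+O(|k|^3),
\]
because $\E_\mu(k\cdot Y_1)^2=2k\cdot D_ek$. Taking $f_1=v_{-k}$ and $f_2=v_k$
in eq.~(\ref{transpose}) shows that $\lambda$ is even. Hence
$\lambda(k)=k\cdot D_ek+O(|k|^4)$. Together with eqs.~(\ref{N1}) and
(\ref{split}), these expansions prove eq.~(\ref{small-k}) for $r$ small.

For eq.~(\ref{large-k}), first let $k$ be real, and let $J>9/r$ be an integer.
Dirichlet's approximation theorem gives an integer $1\le q\le J^2$ and a vector
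$k'\in(2\pi/q)\Z^2$ with $|k-k'|\le9/(qJ)$. Since $k$ is at distance at least
$r$ from $2\pi\Z^2$, we have $k'\notin2\pi\Z^2$.

For $\Z^2$-periodic $f$, the function $e^{ik'\cdot\Phi}f$ is then
$q\Z^2$-periodic with mean zero. By eq.~(\ref{N2}),
$\|T_{k'}^{q^2}\|\le1/100$. By eq.~(\ref{N3}),
\[
\|T_k^{q^2}-T_{k'}^{q^2}\|\le|k-k'|\sup_x\E_x|Y_{q^2}|\le C/J .
\]
Fix an absolute $J$ for which this is at most $1/8$. Since $T_k$ is a
contraction for real $k$, we get $\|T_k^{J^4}\|\le1/4$. Adding a sufficiently
small imaginary part to $k$ keeps this norm below $1/2$. Iteration proves
eq.~(\ref{large-k}).
\epf

\section{The Effective Diffusion Equation}
\label{sec-eff}

We first prove Theorem~\ref{main}(a) for $t\ge C\tau$. Choose $\sigma$ in
eq.~(\ref{transform}) so that the renormalized time, again called $t$, is an
integer. It may be assumed larger than any given absolute constant.

Put $z=\Phi(y)-\Phi(x)$. The kernel of $T_\zeta^t$ with respect to $\mu$ on $Q$
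is
\[
K_\zeta(x,y)=\sum_{n\in\Z^2}p_t(x,y+n)\,e^{i\zeta\cdot(z+n)} ,
\]
which is periodic in $y$. Let $\kappa$ be one of the four vectors
$\pm t^{-1/2}e_j$. Write $\zeta=k-i\kappa$ with $k$ real, and
$\mathcal B=[-\pi,\pi]^2$. Fourier inversion gives
\begin{align*}
e^{\kappa\cdot z}p_t(x,y)&=\frac1{4\pi^2}\int_{\mathcal B}
K_\zeta(x,y)\,e^{-ik\cdot z}dk,\\
e^{\kappa\cdot z}g_t(z)&=\frac1{4\pi^2}\int_{\R^2}
e^{-t\zeta\cdot D_e\zeta}\,e^{-ik\cdot z}dk .
\end{align*}
Therefore $e^{\kappa\cdot z}|p_t(x,y)-g_t(z)|\le F_\kappa(x,y)$, where
\[
F_\kappa(x,y)=\int_{\mathcal B}
|K_\zeta(x,y)-e^{-t\zeta\cdot D_e\zeta}|\,dk
+\int_{\R^2\setminus\mathcal B}|e^{-t\zeta\cdot D_e\zeta}|\,dk
\]
is periodic in $y$. The norm of an operator is the supremum over $x$ of the
$L^1(Q,\mu)$ norm of its kernel. Lemma~\ref{lem-bloch} thus gives
\begin{align}
\int_QF_\kappa(x,y)\mu(dy)
&\le C\int_{\R^2}\bigl(|k|^2+t^{-1}+t|k|^4\bigr)e^{-ct|k|^2}dk+Ce^{-ct}
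\nonumber\\
&\le Ct^{-2}.
\end{align}
Choosing the best $\kappa$ for each $z$, we have
\[
|p_t(x,y)-g_t(z)|\le e^{-|z|/\sqrt{2t}}\sum_\kappa F_\kappa(x,y).
\]
Moreover $\sum_ne^{-|z+n|/\sqrt{2t}}\le Ct$ uniformly in $z$. Summing over cells
bounds the integral in eq.~(\ref{error}) by $C/t$. In the original units,
\begin{equation}
\Delta(t)\le C\tau/t\qquad(t\ge C\tau).
\label{late}
\end{equation}

We return to the original medium. Poisson summation gives
\begin{equation}
\Bigl|4\sum_{n\in2\Z^2}g_t(z+n)-1\Bigr|
\le\sum_{n\in\Z^2\setminus\{0\}}e^{-\pi^2t\,n\cdot D_en}\le\frac1{500}
\qquad(t\ge t_0).
\label{poisson}
\end{equation}
To see the last inequality, note that lattice points are at least $1$ apart in
the norm $(t\,n\cdot D_en)^{1/2}$. At most $(2j+3)^2$ of them have norm less
than $j+1$, and $\sum_{j\ge1}(2j+3)^2e^{-\pi^2j^2}<1/500$.

By eq.~(\ref{poisson}), the Gaussian term in eq.~(\ref{error}) has mass at most
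$2$. So $\Delta(t)\le3$ for $t\ge t_0$, and eq.~(\ref{late}) extends to all such
$t$. With eq.~(\ref{t0}) and Lemma~\ref{lem-mix}, this proves (a).

For (b), fold both terms of eq.~(\ref{error}) onto $\T_2$. By
eq.~(\ref{poisson}),
\[
d(t)\le\Delta(t)+1/500\le0.502 .
\]
Hence $d(7t)\le0.502^7<1/100$, and $\theta\le3\tau\le21t$.

Finally, let $S$ be the middle term of eq.~(\ref{two-sided}). Part (a) gives
$S\le C\theta$. Since $\Delta(2S)\le1/2$, part (b) gives $\theta\le42S$. This
completes the proof of Theorem~\ref{main}.

\medskip
\noindent\textit{The rate $1/t$ is exact.}
Fix a medium and a vector $\xi$ with $\xi\cdot D_e\xi=1$. In the renormalized
medium, write $v_{\varepsilon\xi}=1+\varepsilon^2v+O(\varepsilon^3)$. The
eigenvalue equation at order $\varepsilon^2$ and eq.~(\ref{mart}) give
\[
v-P_1v=1-\tfrac12\E_xA_1=-\tfrac12(\psi-P_1\psi).
\]
So $v+\psi/2$ is constant. By eq.~(\ref{split}),
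\[
\E_xe^{i\xi\cdot Y_t/\sqrt t}=\alpha_t-\frac{\psi(x)}{2et}+O(t^{-3/2}),
\]
where $\alpha_t$ does not depend on $x$. This formula keeps its form in the
original units. The corresponding integral against the Gaussian term in
eq.~(\ref{error}) equals $e^{-1}$ up to an exponentially small error, by Poisson
summation. Comparing two starting points gives
\begin{equation}
\liminf_{t\to\infty}t\Delta(t)\ge\frac{\osc\psi}{4e}.
\label{exact}
\end{equation}
The right-hand side is positive unless $h$ is constant.

\medskip
\noindent\textit{One dimension.}
Let $m=1$, and let $D(x)$ be a scalar of period $1$ with harmonic mean $D_e$.
Then $\Phi'=D_e/D$. The planar medium $\mathrm{diag}(D(x_1),D_e)$ has the same
error $\Delta$ as the one-dimensional medium, and $t_0=1/D_e$.

On a circle of length $2$, the inequality $|(Du')'|\le1$ implies $|Du'|\le1$,
because $u'$ vanishes somewhere. Hence $\osc u\le2/D_e$. The last step in the
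proof of Lemma~\ref{lem-mix}, applied to each of the two independent
coordinates, gives $\tau\le C/D_e$. Restoring the period $l$, we obtain
\begin{equation}
c\,\frac{l^2}{D_e}\le\theta\le C\,\frac{l^2}{D_e},\qquad
\Delta(t)\le\frac{Cl^2}{D_et}\quad(t\ge l^2/D_e).
\label{1d}
\end{equation}
Here $h$ is proportional to $1/D$. By eq.~(\ref{exact}), the rate is exact for
every non-uniform medium.

Since $\Phi$ is increasing, $\Phi(y)-\Phi(x)$ differs from $y-x$ by at most $l$.
For $t\ge l^2/D_e$, replacing the former by the latter changes the Gaussian by
at most $Cl/\sqrt{D_et}$ in $L^1$. Thus the solutions of the original and the
effective equations with the same initial datum $\rho_0$ satisfy
\begin{equation}
\int|\rho(x,t)-\rho_e(x,t)|\,dx\le\frac{Cl}{\sqrt{D_et}}\int|\rho_0|\,dx .
\label{1d-physical}
\end{equation}
For smaller $t$ this is trivial. Equation~(\ref{1d-physical}) proves the
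conclusion of ref.~\citen{Kawasaki} for all initial data. It also replaces the
condition $t\gg l^2/D(x)$ by $t\gg l^2/D_e$, which can be weaker by an
arbitrarily large factor.

\medskip
\noindent\textit{Discontinuous coefficients.}
Theorem~\ref{main}, with $\tau$ in place of $\theta$, holds with absolute
constants for measurable $D$ and $m$ that are bounded and uniformly positive.
The proof of $\tau\le7t$ in (b) did not use smoothness.

For (a), mollify the coefficients. The standard H\"older estimates and Gaussian
upper bounds hold uniformly along the approximating sequence. Hence $\Phi$
converges uniformly, $D_e$ converges, and $p_t$ converges locally uniformly
under a Gaussian majorant. So $t_0$, $d(t)$ and $\Delta(t)$ converge. Since
$d(2\tau)\le10^{-4}$, the equilibration times of the approximations are
eventually at most $2\tau$, and the bounds pass to the limit.

\section{Discussion and Summary}
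\label{sec-summary}

For planar periodic media, three times agree up to absolute factors: the onset
time of the effective equation, the equilibration time $\tau$ of a $2\times2$
block, and the loop-hitting time $\theta$. The effective matrix describes how
fast walkers spread, whereas $\theta$ describes the worst trap or barrier from
which they have to escape. In one dimension $D_e$ and $l$ determine $\theta$, by
eq.~(\ref{1d}). In two dimensions they do not, since a poorly conducting island
can make $\theta$ arbitrarily large while $D_e$ stays of order one.

The theorem gives a necessary and sufficient condition for the Gaussian limit
along any sequence of planar media. Let $t_j$ be observation times with
$t_{0,j}/t_j\to0$. Then $\Delta_j(st_j)\to0$ for every $s>0$ if and only if
$\theta_j/t_j\to0$. Sufficiency follows from (a). Necessity follows from (b),
because $s$ is arbitrary.

The theorem also determines the RG flow of $\theta$. Passing to blocks of
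$q\times q$ cells leaves $\Delta$ unchanged and multiplies $t_0$ by $q^2$.
Applying (a) for one lattice and (b) for the other, in both orders, gives
\begin{equation}
c\,(\theta+q^2t_0)\le\theta(q\Z^2)\le C\,(\theta+q^2t_0).
\end{equation}
So the rescaled time $q^{-2}\theta(q\Z^2)$ has a single crossover, at $q$ of
order $\sqrt{\theta/t_0}$, and is of order $t_0$ afterwards.

Planarity cannot be dropped. We show this with the fibre structure of Fenchenko
and Khruslov \cite{FK}. In three dimensions take $m=1$ and a smooth scalar
$D(x_2,x_3)\ge1$ with mean $10^4$, equal to $1$ outside the
$\delta$-neighbourhood of $\Z^2$. Then $t_0\le1$, and Nash's inequality gives
$\tau\le C$ uniformly in $\delta$. Moreover $\Phi_1=x_1$, the other components
of $\Phi$ do not depend on $x_1$, and $D_e$ is block diagonal with
$(D_e)_{11}=10^4$.

Fix any $t\ge1$ and start at $(0,1/2,1/2)$. Planar Brownian motion does not hit
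points, so the probability of meeting a fibre before time $t$ tends to zero with
$\delta$. For small $\delta$ the walker therefore lies in the slab
$|y_1|\le10\sqrt t$ with probability at least $0.9$. The Gaussian term in
eq.~(\ref{error}) has total mass at most $1+\Delta(t)$, and less than a tenth of
it lies in the slab. Hence
\[
\Delta(t)\ge0.9-\frac{1+\Delta(t)}{10},
\]
which gives $\Delta(t)>1/2$. Since $t$ was arbitrary, bounds on $\tau$ and $D_e$
do not bound the onset time in three dimensions.

Two limitations remain. The constant $C$ in Theorem~\ref{main}(a) has not been
computed, since eq.~(\ref{tube}) was obtained by a compactness argument.
Reversibility was used in Lemmas~\ref{lem-mix} and \ref{lem-bloch}, so media
with a flow are not covered.

\end{document}
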